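\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bbe}{\mathbf{e}}

\begin{document}
\title{Gravitational lensing of massive particles in Kerr gravity:\\ caustic reversal and six primary images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every caustic of light that has been computed for a Kerr black hole is a four-cusped astroid. We show that massive particles behave differently. First, a single elliptic formula is derived for the caustics of a slowly rotating hole, valid for any particle velocity $v$, image order and inclination, and at finite distances. Second, the primary caustic of a distant lens is classified for all spins $0<a\le M$. For fast particles it reverses its orientation at the reduced distance $(15\pi/256)^2M/(1-v)^4$, to leading order in $1-v$. In an explicit window around this distance it has six cusps and produces six primary images. Third, we prove that a reversal occurs for every spin $0<a\le M$ and every velocity $0<v<1$, and that it forces at least six primary images of some source.
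\end{abstract}

A point source exactly behind a Schwarzschild black hole is seen as a sequence of Einstein rings. Each ring comes from a caustic that is a single point at a given distance. Rotation of the hole opens these points into curves. The shape of the curves decides how many images can be seen and where they are bright.

For particles with mass, the spherical problem is well understood. Tsupko \cite{Tsupko} studied their exact bending angle and its strong deflection limit. Liu, Yang and Jia \cite{LYJ} gave one elliptic formula for massive and massless particles, described the particle sphere, and obtained the velocity corrections to weak and strong lensing. In their results the light ray formulas hold with small corrections when $v$ is close to $1$. Later work treated charged and general spherical lenses \cite{Pang,Feleppa,Igata} and the NUT spacetime \cite{Frost}. Off-equatorial lensing of massive particles in Kerr spacetime was treated perturbatively in Ref.~\cite{Off}, where two images are always obtained.

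The caustics of a Kerr black hole have been studied for light. Rauch and Blandford \cite{RB} found numerically that the primary caustic is an astroid. Bozza, De Luca, Scarpetta and Sereno \cite{BDSS,BDS,BS} derived the higher order astroids for slow rotation in the strong deflection limit. Sereno and De Luca \cite{SDL} derived the primary astroid far from the hole. Bozza \cite{Bozza} surveyed spins, inclinations, distances and orders numerically, for a distant observer, and found no transition to any other shape. Recent applications include Refs.~\cite{Huang,Zhu}. We know of no corresponding results for massive particles.

In this work we extend the lensing theory of Ref.~\cite{LYJ} to the Kerr black hole, including its caustics. Result~\ref{R1} is a master formula for slow rotation that uses neither the weak nor the strong deflection approximation. Results~\ref{R2} and \ref{R3} hold for all spins. They show that the four-cusp picture fails for particles with mass, however fast they are.

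Section~\ref{s:ring} reduces the exact lens map near an Einstein ring to a function of one variable. Section~\ref{s:count} reads off the cusps and images from this function. Sections~\ref{s:slow}, \ref{s:weak} and \ref{s:general} treat slow rotation, weak lensing, and general spin and velocity. Section~\ref{s:disc} discusses the scope of the results.

\section{Trajectories and Einstein rings for general velocity $v$}\label{s:ring}

We use geometric units and Boyer--Lindquist coordinates, with $0<a\le M$ and $\Delta=r^2-2Mr+a^2$. The momentum at infinity is normalized to one. The energy is then $E=1/v$ and the squared rest mass is $\mu^2=E^2-1$, so light has $E=1$. Let $\lambda=p_\phi$, let $Q$ be Carter's constant, and put $C=Q+\lambda^2$ and $j=a\lambda$. In Mino time $\tau$ the geodesic equations are \cite{Carter,Mino}
\begin{align}
\dot r^2&=R\equiv\Delta\,(N-C),\qquad N=r^2+\frac{2ME^2r(r^2+a^2)-4MEjr+j^2}{\Delta},\label{rad}\\
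\dot\theta^2&=C+a^2\cos^2\theta-\frac{\lambda^2}{\sin^2\theta},\qquad
\dot\phi=\frac{\lambda}{\sin^2\theta}+\frac{a(2MEr-j)}{\Delta}.\label{ang}
\end{align}
All rays considered below have $C>a^2$.

\subsection{The angular motion}

Without the last term of $\dot\phi$, Eq.~\eqref{ang} describes a particle on the unit sphere in an axisymmetric potential. Call this flow $\Phi_\tau$. Let $A$ be the larger root of $A^2-(C-a^2)A-(a^2C-j^2)=0$. Then $\cos\theta=\sqrt{Q/A}\,\sin\eta$, with
\[
\dot\eta=w\equiv\sqrt{A+a^2\cos^2\theta}=\sqrt{A+(A-C+a^2)\sin^2\eta}.
\]
Put $w_1=\sqrt{A+a^2}$, so that $\lambda^2=w_1^2(1-Q/A)$. When $\eta$ increases by $\pi$, both $\cos\theta$ and its derivative change sign. This takes a time $\tau_\theta$ and advances $\phi$ by $\pm\pi+\omega$, where
\begin{equation}
\tau_\theta=\int_0^\pi\frac{\dd\eta}{w},\qquad
\omega=aj\int_0^\pi\frac{\dd\eta}{w\,w_1(w+w_1)}.\label{half}
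\end{equation}
To obtain $\omega$, write $1/w=1/w_1+a^2\sin^2\theta/[ww_1(w+w_1)]$ in $\lambda\int\dd\eta/(w\sin^2\theta)$. The first term gives $\pm\pi$.

Thus $\Phi_{\tau_\theta}$ is the antipodal map followed by a rotation through $\omega$ about the axis. Polar and equatorial orbits are included by continuity. The half-period action $W_\theta=\int p_\theta\,\dd\theta+\pi|\lambda|$ satisfies
\[
\partial_CW_\theta=\tau_\theta/2,\qquad \partial_jW_\theta=-\omega/a .
\]
By Eq.~\eqref{half} it is analytic in $(C,j^2,a^2)$.

\subsection{The exact lens map}

A ray leaves a source at $(r_s,\theta_s,\phi=0)$, with $0<\theta_s<\pi$, passes a periapsis, and reaches the sphere $r=r_o$. The lens map sends its initial direction to its point of arrival. Each preimage of the observer's position is one image of the source. Reversing time and azimuth exchanges source and observer, so the caustic may be drawn on either sphere.

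Let $\oint$ denote the sum of the integrals from the periapsis to $r_s$ and to $r_o$ (see the appendix). For an integer $k\ge1$, the order of the ring, define
\begin{equation}
S(C,j)=\oint\frac{\sqrt R}{\Delta}\,\dd r+kW_\theta,\qquad
t=-2\partial_CS=\tau_r-k\tau_\theta,\qquad \Omega=-a\,\partial_jS,\label{S}
\end{equation}
where $\tau_r=\oint\dd r/\sqrt R$. If a radius is infinite we drop a divergent constant from $S$.

The angle $\Omega$ equals $k\omega$ plus the integral of the last term of $\dot\phi$. Hence the point of arrival is found as follows: apply $\Phi_t$ to the initial data, rotate by $\Omega$, and apply the antipodal map $k$ times.

The rays with $t=0$ form the \emph{ring of order $k$}. For $a=0$ it is the Einstein ring. Where $\partial_Ct\ne0$, let $G(j)$ be the value of $S$ on the ring. Since $\partial_CS=0$ there,
\begin{equation}
G'=\partial_jS,\qquad G''=S_{jj}-S_{Cj}^2/S_{CC}.\label{schur}
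\end{equation}
The whole ring arrives on one parallel of the sphere, at the longitudes $k\pi-aG'(j)$.

Write the initial data as $(p_\phi/\sin\theta_s,\,p_\theta)=\rho\,\bbe(\chi)$, with $\bbe=(\cos\chi,\sin\chi)$. Then
\begin{equation}
C=\rho^2-a^2\cos^2\theta_s,\qquad j=a\rho\sin\theta_s\cos\chi.\label{init}
\end{equation}
In each regime below $\partial_\rho t\neq0$, so $(\chi,t)$ label the rays near the ring. Undo the antipodal maps and use the coordinates $y=\bigl(\sin\theta_s\,[\phi+aG'(0)],\ \theta-\theta_s\bigr)$. The lens map is then exactly
\begin{equation}
y=(\delta(\chi),0)+\rho t\,\bn(\chi,t),\qquad
\delta=-a\sin\theta_s\,[G'(j)-G'(0)].\label{map}
\end{equation}
Here $j$ is evaluated on the ring, and $\bn$ is smooth with
\[
\bn(\chi,0)=\bbe+(\rho^{-1}\sin\theta_s\,\partial_t\Omega,\ 0).
\]
Note that $\delta$ depends on $\chi$ only through $\cos\chi$. Because Eq.~\eqref{map} is exact, errors in $\bn$ affect the caustic only in proportion to its size. We can therefore analyse the caustic even where its leading term vanishes.

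\subsection{The particle sphere and uniqueness of the ring}\label{s:unique}

Let $x=\int\dd r/\sqrt\Delta$, so that $\dot x^2=N-C$ and $\ddot x=N_x/2$. At $j=0$,
\begin{equation}
N=r^2+2ME^2r+\frac{4M^2E^2r^2}{\Delta}.\label{N0}
\end{equation}
Outside the horizon
\[
(\ln r)_{xx}=\frac{Mr-a^2}{r^2}>0,\qquad (\ln\Delta)_{xx}=-\frac{2(M^2-a^2)}{\Delta}\le0 .
\]
So each term of Eq.~\eqref{N0} is strictly log-convex in $x$, and $(\ln N)_{xx}>0$. For $a=0$ this is the negative curvature of the equatorial Jacobi metric, cf.\ Ref.~\cite{Gibbons}. As $N$ diverges at the horizon and at infinity, it has a unique minimum, at a radius $r_p$. This is the radius of the polar spherical orbit. For $a=0$ it is the particle sphere of Ref.~\cite{LYJ}.

For a periapsis $x_0>x_p$ we have $C=N(x_0)$ and
\[
\sqrt C\,\tau_r=\sum_{i=s,o}\int_0^{x_i-x_0}\left[\frac{N(x_0+\xi)}{N(x_0)}-1\right]^{-1/2}\dd\xi .
\]
By log-convexity this has a negative derivative in $x_0$. On the other hand $\sqrt C\,\tau_\theta=\int_0^\pi(1+a^2\sin^2\eta/C)^{-1/2}\dd\eta$ does not decrease with $C$. Hence at $j=0$ the equation $t=0$ has at most one solution, and $\partial_Ct<0$ there.

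If $r_s=r_o$ is finite and exceeds $r_p$, then $\tau_r$ takes every value in $(0,\infty)$. In that case the solution exists for every $k$.

\section{Cusps and images near a ring}\label{s:count}

It is a familiar idea that a nearly circular lens is controlled by a function on its Einstein ring \cite{BK}. Higher harmonics of this function are known to give extra cusps and images in galaxy models \cite{KMW,EW}. We need the following precise version.

\begin{lemma}
Let $Y(\chi,s)=(\delta(\chi),0)+s\,\bn(\chi,s)$ be a family of maps of a fixed annulus around $s=0$. Consider a limit in which $\delta\to0$, $\bn(\chi,0)\to\bbe$ and $\bn$ stays bounded, all with every derivative. Fix $\beta>0$. There is an $s_1>0$ such that, close enough to the limit, the following holds for $|s|\le s_1$ and target points $|Y|\le s_1/2$.

(i) Let $\delta=c_1\cos\chi+c_2\cos^2\chi+o(\sigma)$ with every derivative, where $\sigma=|c_1|+|c_2|>0$. Then the caustic is the closed curve
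\begin{equation}
Y=\bigl(c_1\cos^3\chi+c_2\cos^2\chi\cos2\chi,\ -(c_1+2c_2\cos\chi)\sin^3\chi\bigr)+o(\sigma),\label{caustic}
\end{equation}
and no point has more than six preimages. If $|c_1|\ge(2+\beta)|c_2|$, there are exactly four cusps and at most four preimages. If $|c_1|\le(2-\beta)|c_2|$, there are exactly six cusps, and an open set of points has six preimages.

(ii) Let $\delta=f(\cos\chi)$, with $f$ analytic on $[-1,1]$ and $f(1)=f(-1)$. Then either the circle $s=0$ is mapped to one point, or an open set of points has at least six preimages.
\end{lemma}

\begin{proof}
(i) The Jacobian is $s[1+O(s_1)+o(1)]+O(\sigma)$. For a large constant $L$, all critical points therefore lie in $|s|\le L\sigma$.

A point with $|Y|\ge L\sigma$ has exactly two preimages. Indeed, for each sign of $s$ the equation $|s\bn|=|Y-(\delta,0)|$ fixes $s$ as a function of $\chi$. The difference between the arguments of $s\bn$ and $Y-(\delta,0)$ is then a circle map of degree one with derivative close to $1$. It vanishes exactly once.

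In the remaining region, divide $s$, $Y$, $c_1$ and $c_2$ by $\sigma$. The map is then close, with every derivative, to
\[
Y_0=(f(z),0)+s\,\bbe,\qquad f=c_1z+c_2z^2,\quad z=\cos\chi .
\]
The Jacobian of $Y_0$ is $s+f'\sin^2\chi$. Setting it to zero gives Eq.~\eqref{caustic}. The tangent vector of this curve is
\[
-\sin\chi\,(8c_2z^2+3c_1z-2c_2)\,\bbe .
\]
The polynomial in brackets equals $-2c_2$ at $z=0$ and $6c_2\pm3c_1$ at $z=\pm1$. It has one root in $(-1,1)$ if $|c_1|>2|c_2|$ and two if $|c_1|<2|c_2|$. So the tangent vector has four or six zeros, all simple. These are ordinary cusps and all other critical points are folds. Both types persist under small perturbations \cite{Whitney}.

The preimages of $(Y_1,Y_2)$ under $Y_0$ are given by the zeros of
\begin{equation}
(f(\cos\chi)-Y_1)\sin\chi+Y_2\cos\chi.\label{trig}
\end{equation}
This is a nonzero trigonometric polynomial of degree at most three. It has at most six zeros, counted with multiplicity. By Rolle's theorem and compactness, such a bound persists under small perturbations.

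If $|c_1|<2|c_2|$, then $f$ is not monotone, and a suitable point $(Y_1,0)$ gives six simple zeros. If $|c_1|>2|c_2|$, then $f'$ has a fixed sign, and the bound four is clear for $Y_2=0$. For $Y_2\ne0$ the zeros solve $f+Y_2\cot\chi=Y_1$. The left side is stationary where $f'\sin^3\chi=-Y_2$. Since
\[
\frac{\dd}{\dd\chi}(f'\sin^3\chi)=\sin^2\chi\,(8c_2z^2+3c_1z-2c_2),
\]
this happens at most twice on one half circle and never on the other. So there are at most $3+1$ zeros.

(ii) The equation $n_2=0$ defines two curves $\chi=\chi_\pm(s)$, near $\chi=0$ and $\chi=\pi$. On them $Y_2=0$, and $Y_1$ takes every value in $[-s_1/2,s_1/2]$.

If $f$ is not constant, it takes each value in some interval at least twice in $(-1,1)$. Choose a regular value $Y_1$ in this interval, different from $\delta(\chi_\pm(0))$. The point $(Y_1,0)$ has at least four preimages on $s=0$, where the Jacobian is $\pm n_2\,\partial_\chi\delta\ne0$. It has one more on each curve $\chi_\pm$. There $s\neq0$, and the Jacobian is $s$ times a factor close to one. All six persist for nearby points.
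\end{proof}

When $c_2$ is negligible, Eq.~\eqref{caustic} is an astroid of half-width $|c_1|$. Its centre has four images. The Jacobian is $-c_1$ for the pair $\chi=0,\pi$ and $+c_1$ for the pair $\chi=\pm\pi/2$. A change of sign of $G''(0)$, and so of $c_1$, exchanges the parities of the two pairs. We call this a \emph{reversal} of the caustic.

Below, images of order $k$ are those in the annulus of the lemma around the ring of order $k$. \emph{Primary} means $k=1$.

\section{Caustics of a slowly rotating lens}\label{s:slow}

Fix $v$, $k$, $\theta_s$, $r_s$ and $r_o$, and let $a\to0$. With $u=M/r$ and $\epsilon=M/b$, the Schwarzschild orbit of impact parameter $b$ obeys
\[
\left(\frac{\dd u}{\dd\phi}\right)^2=F(u)\equiv\epsilon^2(1+2\mu^2u)-u^2+2u^3 .
\]
We take $b$ to be the radius of an Einstein ring whose rays pass a periapsis between source and observer. It is fixed by
\begin{equation}
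\oint\frac{\dd u}{\sqrt F}=k\pi,\label{ering}
\end{equation}
which for infinite radii is the bending angle of Ref.~\cite{LYJ}. Define the elliptic integrals $J_n=\oint u^nF^{-3/2}\dd u$.

The function $S$ is analytic in $(C,j,a^2)$. Up to $O(a^2)$ we may therefore compute its derivatives at $a^2=0$, $j=0$, $C=b^2$. Equations \eqref{rad}, \eqref{half} and \eqref{N0} give
\begin{align*}
S_{CC}&=-\frac14\oint\frac{\Delta\,\dd r}{R^{3/2}}-\frac{k\pi}{4b^3}=-\frac{k\pi+J_2-2J_3}{4b^3},\\
S_{Cj}&=-ME\oint\frac{r\,\dd r}{R^{3/2}}=-\frac{EJ_3}{b^3},\\
S_{jj}&=\oint\frac{r^2+2ME^2r-C}{R^{3/2}}\,\dd r-\frac{k\pi}{2b^3}
=\frac{J_2+2E^2J_3-J_4/\epsilon^2-k\pi/2}{b^3}.
\end{align*}
By section~\ref{s:unique}, $S_{CC}\ne0$. Equation \eqref{schur} now gives $G''(0)=-T_k/b^3+O(a^2)$, where
\begin{equation}
T_k=\frac{k\pi}{2}-J_2-2E^2J_3+\frac{J_4}{\epsilon^2}-\frac{4E^2J_3^2}{k\pi+J_2-2J_3}.\label{master}
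\end{equation}
It follows that $\delta=(a\sin\theta_s/b)^2\,T_k\cos\chi+O(a^3)$. Since $\Omega=O(a)$, the lemma applies with $Y=y$ and $s=\rho t$.

\begin{result}\label{R1}
Let $0<v\le1$ and $T_k\ne0$. For small $a$ the caustic of order $k$ has exactly four cusps, and there are at most four images of that order. The caustic is the astroid
\[
y=\frac{a^2\sin^2\theta_s}{b^2}\,T_k\,(\cos^3\chi,\,-\sin^3\chi)+o(a^2).
\]
It is centred at the longitude
\[
k\pi+\frac{2aE}{b}\oint\frac{u\,\dd u}{(1-2u)\sqrt F}+O(a^3).
\]
\end{result}

As a check, take light and $r_s=r_o=\infty$. The relations in the appendix reduce Eq.~\eqref{master} to
\begin{equation}
\epsilon^2T_k=\oint\frac{u\,\dd u}{\sqrt F}-2\epsilon-\frac{3}{2}k\pi\epsilon^2.\label{lightT}
\end{equation}
As $k\to\infty$ we have $\epsilon^2\to1/27$ exponentially, and $\oint(\frac13-u)F^{-1/2}\dd u\to2-2/\sqrt3$. Hence
\[
\epsilon^2T_k=\frac{5k\pi+8\sqrt3-36}{18}+o(1),
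\]
which is the strong deflection result of Refs.~\cite{BDSS,BDS}.

\section{Gravitational lensing of weakly lensed particles}\label{s:weak}

We now allow any spin $0<a\le M$, take $k=1$, and move source and observer far away. Fix $\theta_s$ and a lower bound $v_0>0$ for $v$. Put
\[
D=\frac{r_sr_o}{r_s+r_o},\qquad b=\sqrt{2M(1+E^2)D},\qquad
\epsilon=\frac Mb,\qquad \zeta=\frac{a\sin\theta_s}{b},\qquad \nu=E-1 .
\]
Thus $D$ is the reduced distance and $b$ is the Einstein radius at leading order. All estimates are uniform in $a/M$, $v\in[v_0,1]$ and $r_s/r_o$.

\subsection{Expansion of the action}

With $U=1/r$ and $K=C-2Ej+a^2E^2$, Eq.~\eqref{rad} becomes
\[
\dot U^2=P+2MU(\mu^2+KU^2),\qquad P=1-(C-a^2)U^2-(a^2C-j^2)U^4 .
\]
The angular variable $\cos\theta/\sqrt Q$ obeys the same equation with $M=0$. So for infinite radii $t$ vanishes identically at $M=0$, and $t=Mt_1+M^2t_2+O(M^3)$.

At $a^2=0$, with $j$ held fixed, the integrals in the appendix give
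\begin{align*}
t_1&=-\oint\frac{U(\mu^2+KU^2)}{P^{3/2}}\,\dd U=\frac{(E+1)^2}{C+2j}+\frac{(E-1)^2}{C-2j},\\
t_2\big|_{E=1}&=\frac32K^2\oint\frac{U^6\,\dd U}{P^{5/2}}
=\frac{15\pi}{4}\,\frac{(C-2j)^2}{C^{7/2}}\left[1+\frac{63j^2}{8C^2}+O\!\left(\frac{j^4}{C^4}\right)\right].
\end{align*}
For infinite radii $\partial_jS\to0$ as $C\to\infty$. Hence $t$ determines $S$ up to a constant. The terms in $Ma^2$ contribute $O(\epsilon^3/b)$ to $t$. Finite radii change $t$ by $-1/D+O(\epsilon^3/b)$ and change $\partial_jS$ by $O(\epsilon^3/b)$.

In terms of $X=C/b^2$ and $q=j/b^2$ we obtain, up to a constant,
\[
S/M=\Sigma_1+\epsilon\Sigma_2+O(\epsilon^2),
\]
where
\begin{align}
\Sigma_1&=(1+E^2)X-\tfrac12(E+1)^2\ln(X+2q)-\tfrac12(E-1)^2\ln(X-2q),\label{sig1}\\
\Sigma_2\big|_{E=1}&=\frac{15\pi}{4\sqrt X}\left[1-\frac{4q}{3X}+\frac{19q^2}{8X^2}-\frac{9q^3}{2X^3}+O(q^4)\right].\label{sig2}
\end{align}
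The derivatives of $S$ are contour integrals around a simple root, with end points $b/r_i=2(1+E^2)\epsilon D/r_i$. So $S/M$ is analytic in $(X,q,\epsilon,E,a/M,D/r_s)$ near $X=1$, $q=\epsilon=0$. In particular, all error terms may be differentiated.

The two logarithms in Eq.~\eqref{sig1}, with weights proportional to $(1\pm v)^2$, are the form taken here by the first post-Minkowskian result of Vines \cite{Vines}. For light the second one is absent.

Let $\Gamma(q)=G/M$. It is the critical value of $S/M$ in $X$. Hence $\Gamma=\Gamma_1+\epsilon\Gamma_2+O(\epsilon^2)$, where $\Gamma_1$ is the critical value of $\Sigma_1$ and $\Gamma_2$ is $\Sigma_2$ at the critical point of $\Sigma_1$.

At $X=1$, $q=0$ the second derivatives of $\Sigma_1$ with respect to $XX$, $Xq$ and $qq$ are $1+E^2$, $4E$ and $4(1+E^2)$. Therefore
\[
\Gamma_1''(0)=\frac{4(E^2-1)^2}{E^2+1}.
\]
In the variable $Z=X+2q$,
\[
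\Sigma_1=-2(1+E^2)q+\tfrac12(E+1)^2(Z-\ln Z)+\tfrac12\nu^2[Z-\ln(Z-4q)] .
\]
The critical point is $Z=1+O(\nu^2)$. Up to a linear function of $q$, this gives $\Gamma_1=-\frac12\nu^2\ln(1-4q)+O(\nu^4)$. Substituting $X=1-2q$ into Eq.~\eqref{sig2} gives
\begin{equation}
\Gamma_2=\frac{15\pi}{4}\left[1-\frac q3-\frac{q^2}{8}-\frac{q^3}{8}+O(q^4)\right]+O(\nu).\label{gam2}
\end{equation}
Collecting these terms, we find
\begin{align}
\gamma_2\equiv\Gamma''(0)&=\frac{4(1-v^2)^2}{v^2(1+v^2)}-\frac{15\pi}{16}\epsilon+O(\epsilon\nu+\epsilon^2),\label{g2}\\
\gamma_3\equiv\Gamma'''(0)&=64\nu^2-\frac{45\pi}{16}\epsilon+O(\nu^4+\epsilon\nu+\epsilon^2).\label{g3}
\end{align}
All higher derivatives of $\Gamma$ are $O(\nu^2+\epsilon)$.

\subsection{The caustic and its reversal}

For small $\epsilon$ the two coefficients cannot vanish together:
\begin{equation}
|\gamma_2|+|\gamma_3|\ge\mathrm{const}\cdot(\nu^2+\epsilon).\label{nondeg}
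\end{equation}
If $\nu$ is bounded away from zero, this follows from Eq.~\eqref{g2}. For small $\nu$ it holds because $8\nu^2-15\pi\epsilon/16$ and $64\nu^2-45\pi\epsilon/16$ are independent linear forms in $(\nu^2,\epsilon)$.

On the ring $q=\zeta\cos\chi\,[1+O(\epsilon)]$ and $\delta=-\epsilon\zeta[\Gamma'(q)-\Gamma'(0)]$. Thus $\delta=c_1\cos\chi+c_2\cos^2\chi+O(\epsilon\sigma)$, with
\begin{equation}
c_1=-\epsilon\zeta^2\gamma_2,\qquad c_2=-\tfrac12\epsilon\zeta^3\gamma_3.\label{c12}
\end{equation}
Here the Taylor remainder is $O(\epsilon\zeta^4(\nu^2+\epsilon))$, which is $O(\zeta\sigma)$ by Eq.~\eqref{nondeg}.

Now take $Y=y/\epsilon$ and $s=\rho t/\epsilon=-2(\rho/b)\,\partial_X(S/M)$. The derivative of $s$ with respect to $X$ stays away from zero near the ring, and $\Omega/\epsilon=O(a/b)$ with all derivatives. So the lemma applies as $\epsilon\to0$. The condition $|c_1|<2|c_2|$ for six cusps reads $|\gamma_2|<\zeta|\gamma_3|$.

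By Eq.~\eqref{g2} this condition can hold only when $\epsilon$ is comparable to $\nu^2$. For small $\nu>0$ we have $\gamma_2>0$ at $\epsilon=0$, and $\partial_\epsilon\gamma_2=-15\pi/16+O(\nu+\epsilon)$. So $\gamma_2$ has exactly one zero at small $\epsilon$, where $15\pi\epsilon/16=8\nu^2[1+O(\nu)]$. The corresponding Einstein radius and reduced distance are
\begin{equation}
b_*=\frac{15\pi M}{128\,(1-v)^2}\,[1+O(1-v)],\qquad
D_*=\left(\frac{15\pi}{256}\right)^2\frac{M}{(1-v)^4}\,[1+O(1-v)].\label{bstar}
\end{equation}
As $v\to1$ and $b/b_*\to1$,
\[
\gamma_2=8\nu^2(1-b_*/b)[1+o(1)],\qquad \gamma_3=40\nu^2[1+o(1)] .
\]
The condition for six cusps therefore becomes $|b-b_*|<5a\sin\theta_s$. If $b/b_*$ stays away from $1$, then $|\gamma_2|$ is comparable to $\nu^2+\epsilon$ and there are four cusps.

\begin{result}\label{R2}
Fix $\theta_s\in(0,\pi)$, $v_0>0$ and $0<\beta<5$. For all sufficiently large $b/M$, all $0<a\le M$ and all $v_0\le v\le1$, the primary caustic is the curve \eqref{caustic} in the coordinates $y$, with the coefficients \eqref{c12}. There are at most six primary images.

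For $v<1$ close to $1$, the caustic reverses at the zero $b_*$ of $\gamma_2$, given by Eq.~\eqref{bstar}. If
\[
|b-b_*|\le(5-\beta)\,a\sin\theta_s,
\]
it has exactly six cusps, and an open set of observers sees exactly six primary images. Outside the window $|b-b_*|<(5+\beta)\,a\sin\theta_s$, and for all other velocities in the range, it has exactly four cusps and there are at most four primary images.
\end{result}

For light, Eqs.~\eqref{sig1}--\eqref{c12} give the half-width $15\pi M^2a^2\sin^2\theta_s/(16b^4)$ and the shift $-aG'(0)=(aM/b^2)[4+5\pi\epsilon/4+O(\epsilon^2)]$. Both agree with Eqs.~(13) and (14) of Ref.~\cite{SDL}.

For any fixed $v<1$, the half-width at large distance is instead
\[
\frac{4(1-v^2)^2}{v^2(1+v^2)}\,\frac{Ma^2\sin^2\theta_s}{b^3},
\]
and the orientation is opposite to that for light. The continuity at $v=1$ shown in Ref.~\cite{LYJ} holds at each fixed distance, but for the caustic it is not uniform in the distance.

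\section{Reversal for general spin and velocity}\label{s:general}

For slower particles the reversal is not covered by the weak field expansion. We establish it by comparing a distant lens with the particle sphere.

Set $M=1$, $k=1$ and $r_s=r_o=r$, and let $g(r)=G''(0)$. By section~\ref{s:unique} this is a well-defined analytic function for $r>r_p$. If $v<1$, then $g>0$ for large $r$ by Eq.~\eqref{g2}. We now show that $g<0$ near $r_p$.

\subsection{The value at the particle sphere}

A ray of the ring is obtained by solving $\ddot x=N_x/2$ from rest at $x_0$, for $|\tau|\le\tau_\theta/2$, with $C=N(x_0,j)$. Both end points must equal $x(r)$. At $x_0=x_p$, $j=0$ the derivative of the end point with respect to $x_0$ is $\cosh\kappa>0$, where
\[
\kappa=\tau_\theta\sqrt{N_{xx}/8}.
\]
So $x_0$ is analytic in $(r,j)$ near $(r_p,0)$. The same is true of
\begin{equation}
G'(j)=\frac12\int N_j\,\dd\tau+\partial_jW_\theta.\label{Gp}
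\end{equation}
Hence $g$ extends continuously to $r_p$. From now on everything is evaluated at $r=r_p$, $j=0$.

The variation $\xi=\partial_jx(\tau)$ solves $2\ddot\xi=N_{xx}\xi+N_{xj}$ and vanishes at $\tau=\pm\tau_\theta/2$. Its mean value is $-(N_{xj}/N_{xx})(1-\kappa^{-1}\tanh\kappa)$. Also $\dd C/\dd j=N_j$, and $W_\theta$ is even in $j$. Differentiating Eq.~\eqref{Gp} gives
\begin{equation}
\frac{2g}{\tau_\theta}=N_{jj}+N_j^2\,\frac{\partial_C\tau_\theta}{\tau_\theta}+\frac{2\partial_j^2W_\theta}{\tau_\theta}
-\frac{N_{xj}^2}{N_{xx}}\left(1-\frac{\tanh\kappa}{\kappa}\right).\label{gp}
\end{equation}

We bound the angular factors first. At $j=0$ we have $w^2=C+a^2\sin^2\eta\le w_1^2=C+a^2$. Equation \eqref{half} then implies
\[
\tau_\theta\ge\frac{\pi}{w_1},\qquad
-\partial_C\tau_\theta\ge\frac{\tau_\theta}{2w_1^2},\qquad
-\partial_j^2W_\theta\ge\frac{\tau_\theta}{2w_1^2}.
\]
Keeping the first term of the partial fraction series for $\tanh$, we also have
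\[
1-\frac{\tanh\kappa}{\kappa}=\sum_{n\ \mathrm{odd}}\frac{8}{\pi^2n^2}\,\frac{4\kappa^2}{\pi^2n^2+4\kappa^2}
\ge\frac{8}{\pi^2}\,\frac{N_{xx}}{N_{xx}+2w_1^2}.
\]

Next consider the radial factors. The condition $N_r=0$ reads
\begin{equation}
1+v^2r=\frac{4r(r-a^2)}{\Delta^2}.\label{sph}
\end{equation}
Combining it with the identity $(r^2-a^2)^2-\Delta^2=4r(r-1)(r-a^2)$ gives
\begin{equation}
(r^2-a^2)^2=\Delta^2B,\qquad B\equiv r+v^2r(r-1).\label{B}
\end{equation}
Therefore
\begin{gather*}
N_{jj}=\frac2\Delta,\qquad N_j=-\frac{4Er}{\Delta},\qquad
N_{xj}^2=\frac{16E^2(r^2-a^2)^2}{\Delta^3}=\frac{16E^2B}{\Delta},\\
N_{xx}+2C=(\Delta N)_{rr}=12E^2B+2a^2 .
\end{gather*}
Inserting all of this into Eq.~\eqref{gp}, we obtain
\begin{equation}
\frac{\Delta\,g}{\tau_\theta}\le1-\frac{8E^2r^2/\Delta+\Delta}{2w_1^2}
-\frac{16}{3\pi^2}\left(1+\frac{a^2}{3E^2B}\right)^{-1}.\label{bound}
\end{equation}

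\emph{The last term exceeds $5/\pi^2$.} Since $B\le r^2$, Eq.~\eqref{B} gives $r^2-a^2\le r\Delta$. With $a\le1$ this implies $(r-1)(r^2-2r-1)\ge0$, so $r\ge1+\sqrt2$. Hence $E^2B\ge r^2>5$, and the bracket in Eq.~\eqref{bound} is less than $16/15$.

\emph{The middle term is at least $1/2$.} Put $h=2r/\Delta$. By Eq.~\eqref{N0},
\[
8E^2r^2/\Delta+\Delta-w_1^2=2E^2r\,(h-1-v^2),
\]
so we must show that $h\ge1+v^2$. If $r\ge3$, Eq.~\eqref{sph} gives
\[
h^2\ge1+v^2r\ge1+3v^2\ge(1+v^2)^2 .
\]
If $r\le3$, use $r^2-a^2=2r(r-1)-\Delta$ in Eq.~\eqref{B}. As $\sqrt B$ is concave in $v^2$,
\[
h\,(r-1)=1+\sqrt B\ge(1-v^2)(1+\sqrt r)+v^2(1+r)\ge(1+v^2)(r-1).
\]
The last step uses $1+\sqrt r\ge r-1$ and $1+r\ge2(r-1)$.

Consequently, for every spin and velocity,
\begin{equation}
\frac{\Delta\,g(r_p)}{\tau_\theta}<\frac12-\frac{5}{\pi^2}<0.\label{neg}
\end{equation}

\subsection{Six primary images}

Let $v<1$, and choose $r_p<r_1<r_2$ with $g(r_1)<0<g(r_2)$. Let $\theta_s\to0$. By Eq.~\eqref{init}, $j=O(\theta_s)$. So the ring exists for all $r\in[r_1,r_2]$, and on it $j$ is an increasing analytic function of $\cos\chi$.

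Thus $\delta=f_r(\cos\chi)$, where $f_r$ is analytic and depends continuously on $r$. The difference $f_r(1)-f_r(-1)$ has opposite signs at $r_1$ and $r_2$. It therefore vanishes at some radius between them.

Take $Y=y/\theta_s$ and $s=\rho t/\theta_s$, with $|s|\le1/2$. In Cartesian coordinates around the pole, magnified by $1/\theta_s$, the flow $\Phi_t$ tends smoothly to uniform straight motion. This motion starts at unit distance from the pole and stays at distance at least $1/2$. Moreover $\Omega+aG'(0)=O(\theta_s)$ with all derivatives in $(\chi,s)$. The hypotheses of the lemma hold uniformly for $r\in[r_1,r_2]$, and part (ii) gives the following.

\begin{result}\label{R3}
Let $0<a\le M$ and $0<v<1$. For a source and an observer at equal radii, $G''(0)$ is negative near the particle sphere $r_p$ and positive at large radius. The primary caustic therefore reverses between them.

For every sufficiently small $\theta_s>0$ there is a radius $r>r_p$ such that a source at $(r,\theta_s)$ has at least six primary images for some observer at radius $r$. Either this holds for an open set of observers, or one observer sees an unbroken Einstein ring.
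\end{result}

\section{Discussion}\label{s:disc}

The reversal comes from two competing terms, both visible in Eq.~\eqref{g2}. The first is of first order in $M$ and vanishes for light. It dominates far from the hole whenever $v<1$. The second is of second order in $M$ and has the opposite sign, which is also the sign at the particle sphere. Where the two cancel, the cubic term controls the caustic. A perturbation theory that stops at second order in the spin cannot see the six cusps.

The results apply to any test particle on a geodesic. They also apply to photons of frequency $\omega_\infty$ in a homogeneous cold plasma of plasma frequency $\omega_p$, which move as particles with $v^2=1-\omega_p^2/\omega_\infty^2$ \cite{KL}.

In the Galactic centre geometry of Ref.~\cite{LYJ} one has $D\simeq2\times10^{10}M$. Equation \eqref{bstar} then places the reversal at $1-v\simeq10^{-3}$. The caustic at this distance is far too small to be resolved. For supernova neutrinos $D_*$ is vastly larger than any astronomical distance, so the astroid for light remains accurate for them.

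Some questions remain open. Result~\ref{R3} is proved only for sources near the axis, and we have not excluded its alternative of an unbroken ring. For $v$ close to $1$, Result~\ref{R2} gives exactly six images at any fixed inclination, so neither limitation arises there. We have also not shown that the reversal is unique in the strong field, nor determined whether $T_k$ can vanish for $k\ge2$.

\appendix
\section{Convention and evaluation of the integrals}

In the variables $u$ and $U$, the symbol $\oint$ denotes the sum of the two integrals from the end points to the periapsis, both taken in the increasing direction. Each can be written as a contour integral around the periapsis, which is a simple root. Differentiation with respect to parameters is then allowed. For the powers $-3/2$, $-5/2$, \dots\ it gives the Hadamard finite part, in which divergent boundary terms at the root are dropped.

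For $t_1$, put $p=U^2$ and $P=1-Cp+j^2p^2$, and use
\[
\int\frac{\dd p}{P^{3/2}}=\frac{2(C-2j^2p)}{(C^2-4j^2)\sqrt P},\qquad
\int\frac{p\,\dd p}{P^{3/2}}=\frac{2(2-Cp)}{(C^2-4j^2)\sqrt P}.
\]
This gives $t_1=(2\mu^2C+4K)/(C^2-4j^2)$. For $t_2$, expand in $j^2$ and use the beta integrals
\[
\oint\frac{U^6\,\dd U}{(1-CU^2)^{5/2}}=\frac{5\pi}{2C^{7/2}},\qquad
\oint\frac{U^{10}\,\dd U}{(1-CU^2)^{7/2}}=-\frac{63\pi}{8C^{11/2}}.
\]

For Eq.~\eqref{lightT}, take $\mu=0$ and infinite radii, and let $I=\oint uF^{-1/2}\dd u$. Integrating the derivative of $u^nF^{-1/2}$ for $n=0,1,2$, and using Eq.~\eqref{ering}, gives
\[
J_1=3J_2-2/\epsilon,\qquad J_2=3J_3-k\pi,\qquad 3J_4=2I+J_3 .
\]
Also $I=\epsilon^2J_1-J_3+2J_4$ by the definition of $F$. Hence $(1-27\epsilon^2)J_3=I-9k\pi\epsilon^2-6\epsilon$. Substitution into Eq.~\eqref{master} gives Eq.~\eqref{lightT}.

\end{document}
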